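# Renormalisation of integrable sigma models in every genus: Costello's conjecture and the two-loop flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** Costello and Yamazaki attach an integrable sigma model to a Riemann surface with a meromorphic 1-form $\omega$. Its target is a moduli space of $G$-bundles. Costello conjectured that the generalised Ricci flow of the target is a linear flow of the periods of $\omega$. We prove this in every genus, for every semisimple group and every Lagrangian boundary condition. We then prove that all these models are renormalisable at two loops. After an explicit finite correction of the geometry, the two-loop flow is again linear, in the periods of $\omega-\frac{\alpha'}{4}\eta$, where $\eta$ has simple poles at the zeros of $\omega$.

## 1. Introduction

Derryberry [D] gave a mathematical construction of the metric, 3-form and Lax connection of the models of [CY], in arbitrary genus. He also recorded Costello's conjecture on their one-loop renormalisation. The zeros of $\omega$ are divided into two groups. The conjecture says that periods joining the two groups move with unit speed, while closed periods and periods within a group are constant.

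**Known results at one loop.** Derryberry checked the principal chiral model with Wess–Zumino term. Genus zero was treated by Delduc–Lacroix–Sfetsos–Siampos [DLSS] and Hassler–Lacroix–Vicedo [HLV]. Lacroix–Wallberg [LW] and Lacroix–Levine–Wallberg [LLW] established the conjecture for essentially all models of genus 0 and 1; see the summary in [CL, §2.3].

**Known results at two loops.** Hoare–Levine–Tseytlin [HLT] found in examples that the classical geometry must in general be corrected. Levine–Tseytlin [LT] proved that the integrable $G\times G$ models are stable under the flow. Hassler–Rochais [HR] showed that the class of all $\mathcal E$-models is preserved, which does not by itself imply that its integrable members are.

Recently Costello–Liniado [CL] used holography to conjecture the flow to all orders in the planar limit. Their flow cuts the curve and reglues it along the inverse of a corrected 1-form. They matched it at two loops with the principal chiral and $G\times G$ models.

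**What is new.**

* Theorem A proves Costello's conjecture in every genus.
* Theorem B proves two-loop renormalisability for the whole class, with an explicit counterterm. The resulting flow is the one predicted in [CL] at this order, and no planar limit is needed. As a general statement, this is new even in genus zero.

The proof computes the trace of one operator on a contour in two ways. Its integral kernel gives the variation of the geometry under regluing (§4). Its block decomposition gives the Ricci tensor (§5). An identity valid along any generalised Ricci flow (§6) then supplies the two-loop term.

## 2. Statements

### 2.1 The flow equations

All tensors are holomorphic. Given a metric $g$ with Levi-Civita connection $\nabla$ and a 3-form $H$, define
$$g(\nabla^\pm_XY,Z)=g(\nabla_XY,Z)\pm\tfrac12H(X,Y,Z).$$
Then $\nabla^+_XY-\nabla^-_YX=[X,Y]$. Let $R^\pm_{XY}=[\nabla^\pm_X,\nabla^\pm_Y]-\nabla^\pm_{[X,Y]}$ and $R_{XYZW}=g(R^+_{XY}Z,W)$. Repeated indices are summed over an orthonormal frame. Put $H^2_{YZ}=H_{Yab}H_{Zab}$ and
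$$\rho_{YZ}=R_{eYZe},\qquad 
\rho^{(2)}_{YZ}=\tfrac12R_{Yeab}R_{eabZ}-\tfrac14R_{Yeab}R_{abeZ}-\tfrac14R_{eYZf}H^2_{ef}.$$

Consider a family of such geometries with parameter $t$, and a vector field $V$ on its total space lifting $\partial_t$. We say that $(g,H)$ *flows by the 2-tensor $\beta$ along $V$* if, fibrewise,
$$\mathcal L_Vg=-(\beta+\beta^T),\qquad \mathcal L_VH=d(\beta-\beta^T).$$

Suppose $dH=0$. Flow by $\rho$ is the generalised Ricci flow, or one-loop flow [CFMP]:
$$\mathcal L_Vg=-2\,\mathrm{Ric}+\tfrac12H^2,\qquad \mathcal L_VH=-dd^*H.$$
Flow by $\rho+\alpha'\rho^{(2)}$ is the two-loop flow of the bosonic sigma model in the scheme of Metsaev–Tseytlin [MT]. It is equation (1.4) of [LT], with $t=-\alpha'\tau/2$ and our signs for the curvature and for $H$. We take it as the definition of the two-loop flow.

For two connections $D^\pm$ with curvatures $F^\pm$, difference $\Phi=D^--D^+$ and an invariant form $\langle\,,\rangle$, the Chern–Simons form is
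$$\mathrm{cs}(D^+,D^-)_{XYZ}=\sum_{\rm cyc}\langle\Phi_X,F^+_{YZ}+F^-_{YZ}\rangle-\langle[\Phi_X,\Phi_Y],\Phi_Z\rangle. \tag{1}$$
It satisfies $d\,\mathrm{cs}=\langle F^-\wedge F^-\rangle-\langle F^+\wedge F^+\rangle$. For connections on the tangent bundle we use the form $\operatorname{tr}(AB)$.

### 2.2 The models

Let $G$ be a connected complex semisimple group, with Killing form $\langle\,,\rangle$ on $\mathfrak g$. A *spectral datum* consists of:

* a compact connected Riemann surface $C$ with a meromorphic 1-form $\omega$;
* a decomposition $\operatorname{div}\omega=P_++P_--P_\infty$ into disjoint effective divisors, with $\deg P_+=\deg P_-=n\ge1$;
* a closed complex subgroup $L\subset G(\mathcal O_{P_\infty})$ whose Lie algebra $\mathfrak l$ is Lagrangian for the pairing $\operatorname{Res}_{P_\infty}\langle a,b\rangle\,\omega$.

Here $\operatorname{Res}_P$ is the sum of the residues at the points of $P$. Multiple zeros are allowed, and $P_\infty$ may be zero.

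Let $E$ be a $G$-bundle with a reduction to $L$ over $P_\infty$. Call a section of $\operatorname{ad}E$ *admissible* if its jet on $P_\infty$ lies in the corresponding copy of $\mathfrak l$. The target $\mathcal M$ is the moduli space of those $E$ that have no nonzero admissible section with poles bounded by $P_+$. It is a complex orbifold, and we work in its charts.

We show in §3 that a tangent vector $X$ has a unique Čech representative $\Phi_X$, on punctured discs around $P_+$, which extends to an admissible section with poles bounded by $P_++P_-$. Moreover $\Phi=D^--D^+$, where $D^\pm$ are the Lax connections along $\mathcal M$, and $D^\pm$ has poles only at $P_\mp$. The geometry of the model is
$$g(X,Y)=\operatorname{Res}_{P_+}\langle\Phi_X,\Phi_Y\rangle\,\omega,\qquad 
H(X,Y,Z)=-\operatorname{Res}_{P_+}\langle[\Phi_X,\Phi_Y],\Phi_Z\rangle\,\omega. \tag{2}$$

The setting of [D] is $P_\infty=2Q$, with $L$ the group of jets trivial on $Q$. There the metric and 3-form of [D] are $2\pi i\,g$ and $2\pi i\,H$; see §3.3.

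### 2.3 One loop

Let $U_+$ be a union of small disjoint discs around the points of $P_+$. Let $U_-$ be the complement of smaller closed discs. Suppose a meromorphic form $\hat\omega$ has no zeros or poles on the overlap.

For small $t$, *reglue* $C$ by identifying $x\in U_+$ with $\exp(t\hat\omega^{-1})x\in U_-$, as in [CL, §2.2]. In terms of a local primitive $u$ of $\hat\omega$, the gluing is
$$u_-=u_++t. \tag{3}$$
The new curve inherits $\hat\omega$, the three divisors, and $L$. The integral of $\hat\omega$ along a path increases by $t$ times the algebraic number of its passages from $U_-$ to $U_+$.

Take $\hat\omega=\omega$. Then closed periods, and periods within $P_+$ or within $P_-$, are constant, while
$$\frac{d}{dt}\int_q^p\omega=1\qquad(p\in P_+,\ q\in P_-).$$
This is Costello's flow. The parameter used in [D] is $-t$.

**Theorem A.** *For every spectral datum, the family of targets over Costello's flow carries a canonical lift $V$ of $\partial_t$ along which $(g,H)$ satisfies the generalised Ricci flow.*

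### 2.4 Two loops

Fix $A$-cycles on $C$. Let $\eta$ be the 1-form with simple poles, residue divisor $P_+-P_-$ and zero $A$-periods. Set
$$\epsilon=-\alpha'/4.$$
Define the *corrected geometry* of a spectral datum by
$$\begin{aligned}
g^{q}&=g+\epsilon\big(\operatorname{Res}_{P_+}\langle\Phi,\Phi\rangle\,\eta+H^2\big),\\
H^{q}&=H+\epsilon\big(\operatorname{Res}_{P_+}\mathrm{cs}(D^+,D^-)\,\eta-\mathrm{cs}(\nabla^+,\nabla^-)\big).
\end{aligned}\tag{4}$$
Every ingredient on the right is classical. No new couplings are introduced.

Now reglue with $\hat\omega=\omega+\epsilon\eta$, obtaining curves $C_{t,\epsilon}$. On $C_{t,\epsilon}$ let $\eta'$ be the normalised form with the inherited residue divisor $P_+-P_-$, and put
$$\omega_{t,\epsilon}=\hat\omega-\epsilon\eta'.$$
This form has the same polar part as $\omega$. Its zeros in $U_\pm$ define divisors $P_\pm(t,\epsilon)$. We obtain a holomorphic family of spectral data, equal to the given datum at $t=0$.

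**Theorem B.** *The form $H^q$ is closed. Modulo $\alpha'^2$, the corrected geometries of the data $(C_{t,\epsilon},\omega_{t,\epsilon})$ flow by*
$$\rho(g^q,H^q)+\alpha'\rho^{(2)}(g^q,H^q)$$
*along a lift of $\partial_t$.*

*Suppose the zeros are simple. For a path $c$ that is closed or joins two zeros, define the corrected period of a datum by*
$$\varpi(c)=\int_c\omega-\frac{\alpha'}4\int_c^{\rm reg}\eta .$$
*Here one discards the divergent multiple of $\log\zeta$ at each endpoint, where $\omega=\zeta\,d\zeta$. Then, modulo $\alpha'^2$,*
$$\frac{d\varpi(c)}{dt}=\begin{cases}1&\text{if $c$ runs from $P_-$ to $P_+$,}\\ 0&\text{if $c$ is closed or has both ends in the same group.}\end{cases}$$

The Bernoulli equation of [CL] gives their corrected form, to first order, exactly the poles of $\omega+\epsilon\eta$. Thus Theorem B is their flow at two loops, up to normalisation conventions.

## 3. The models on a contour

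In §§3–5 we work on the curves $C_{t,\epsilon}$ with the form $\hat\omega=\omega+\epsilon\eta$. All objects depend on $\epsilon$, and all statements are local near $\epsilon=0$. For Theorem A alone one may set $\epsilon=0$ throughout.

### 3.1 A decomposition

Let $\gamma$ be a union of circles in the overlap, fixed in $U_-$. It divides the curve into discs $C_+\supset P_+$ and their complement $C_-$. Orient it as $\partial C_+$. On $\mathcal H=L^2(\gamma,\operatorname{ad}E)$ put
$$(a,b)=\frac1{2\pi i}\oint_\gamma\langle a,b\rangle\,\hat\omega .$$

Let $\mathcal A_+$ be the Hardy space of sections holomorphic on $C_+$. Let $\mathcal A_-$ be the Hardy space of admissible sections holomorphic on $C_-$. In each, the sections holomorphic near $\gamma$ form a dense Lie algebra. The residue theorem gives
$$(a,b)=\epsilon\sum_{x\in P_\pm}m_x\langle a(x),b(x)\rangle\qquad(a,b\in\mathcal A_\pm), \tag{5}$$
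where $m_x$ is the multiplicity of $x$. Put $\mathcal T=\mathcal A_+^\perp\cap\mathcal A_-^\perp$.

**Lemma 1.** *We have*
$$\mathcal H=\mathcal A_+\oplus\mathcal T\oplus\mathcal A_-=\mathcal A_+\oplus\mathcal A_-^\perp,\qquad [\mathcal T,\mathcal A_\pm]\subset\mathcal A_\pm^\perp .$$
*At $\epsilon=0$ we also have $\mathcal A_\pm^\perp=\mathcal A_\pm\oplus\mathcal T$, and this space is obtained from $\mathcal A_\pm$ by allowing poles bounded by $P_\pm$.*

*Proof.* Let $\epsilon=0$. On a bordered surface, the annihilator of the holomorphic sections of a vector bundle consists of the holomorphic 1-forms with values in its dual. Apply this to $\operatorname{ad}E$ on $C_+$ and to $\operatorname{ad}E(-P_\infty)$ on $C_-$, and use $\mathfrak l^\perp=\mathfrak l$. This gives the description of $\mathcal A_\pm^\perp$ by poles.

The sum map $\mathcal A_+^\perp\oplus\mathcal A_-\to\mathcal H$ is injective by the definition of $\mathcal M$. By Riemann–Roch its index is
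$$\dim\mathfrak g\cdot\big(n+1-\operatorname{genus}C-\tfrac12\deg P_\infty\big)=0.$$
So it is an isomorphism. Taking annihilators gives $\mathcal H=\mathcal A_+\oplus\mathcal A_-^\perp$. The other decompositions follow from $\mathcal A_\pm\subset\mathcal A_\pm^\perp$.

The two decompositions of $\mathcal H$ are open conditions, so they persist for small $\epsilon$. Finally, $([v,a],b)=(v,[a,b])=0$ for $v\in\mathcal T$ and $a,b$ in the dense subalgebra of $\mathcal A_\pm$. ∎

Write $\pi_+,\pi_0,\pi_-$ for the projections of the first decomposition. Write $\Pi$ for the projection onto $\mathcal A_+$ along $\mathcal A_-^\perp$. Then $\pi_0$ is the orthogonal projection onto $\mathcal T$, and $\Pi=\pi_+$ at $\epsilon=0$.

Elements of $\mathcal T$ extend to both sides of $\gamma$. For the same reason, all these projections preserve the sections holomorphic near $\gamma$. On such sections they are unaffected by small deformations of $\gamma$.

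Locally in the parameters, the universal bundle is trivial over $U_+$ and over $U_-$, by Grauert's theorem. We choose the trivialisation over $U_-$ to respect the $L$-reduction. This is possible because $G(\mathcal O_{P_\infty})$ is connected and $\mathfrak g$-valued jets extend to $U_-$.

In this trivialisation $\mathcal H$ and $\mathcal A_-$ are constant. The space $\mathcal A_+$ is the range of the Cauchy projector of $U_+$, conjugated by the transition function. Hence all the projections depend holomorphically on the bundle, on $t$ and on $\epsilon$.

### 3.2 The Lax connections

We identify $a$ with $\operatorname{ad}a$. Let $X$ be a vector field on the total space of the family of targets over the $t$-disc. A *$\pm$-lift* of $X$ is an operator of the form $\partial_X+a$ in the trivialisation over $U_\pm$. Here $a\in\mathcal A_\pm$ is holomorphic near $\gamma$, and the derivative is taken with the point of $U_\pm$ held fixed.

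The $\pm$-lifts are closed under commutators. They preserve $\mathcal A_\pm$ and the form $(\,,)$, and therefore also $\mathcal A_\pm^\perp$.

From now on $X,Y,Z,W$ are tangent to $\mathcal M$. The difference of a $-$-lift and a $+$-lift of $X$ lies in $\mathcal H$. It represents the Kodaira–Spencer class of $X$ in
$$T\mathcal M=\mathcal H/(\mathcal A_++\mathcal A_-).$$
By Lemma 1 there are unique lifts $D_X^\pm$ with
$$\Phi_X:=D^-_X-D^+_X\in\mathcal T,$$
and $\Phi:T\mathcal M\to\mathcal T$ is an isomorphism. Define
$$g(X,Y)=(\Phi_X,\Phi_Y),\qquad H(X,Y,Z)=-([\Phi_X,\Phi_Y],\Phi_Z).$$
At $\epsilon=0$ this is (2).

The curvatures $F^\pm$ of $D^\pm$ take values in $\mathcal A_\pm$, so they are orthogonal to $\mathcal T$. They satisfy
$$F^-_{XY}-F^+_{XY}\mp[\Phi_X,\Phi_Y]=D^\pm_X\Phi_Y-D^\pm_Y\Phi_X-\Phi_{[X,Y]}\ \in\ \mathcal A_\pm^\perp. \tag{6}$$
The connections $\pi_0D^\pm$ on $\mathcal T$ are metric, and by (6) they have torsion $\pm H$. Therefore
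$$\Phi_{\nabla^\pm_XY}=\pi_0D^\pm_X\Phi_Y. \tag{7}$$

### 3.3 Comparison with [D]

Let $\epsilon=0$. In [D], tangent vectors are $(0,1)$-forms $A$, and the metric and 3-form are
$$\int_C\omega\wedge\big(\langle\bar\partial_1^{-1}A_1,A_2\rangle+\langle\bar\partial_1^{-1}A_2,A_1\rangle\big),\qquad
\sum_{s\in S_3}(-1)^s\!\int_C\omega\wedge\langle[A_{s1},\bar\partial_1^{-1}A_{s2}],\bar\partial_2^{-1}A_{s3}\rangle .$$
The inverses $\bar\partial_1^{-1}$ and $\bar\partial_2^{-1}$ allow poles at $P_+$ and $P_-$ respectively.

Let $\chi$ be a cutoff function supported in $U_+$ and equal to 1 near $P_+$. Represent $X$ by $A=\Phi_X\,\bar\partial\chi$. Then $\bar\partial_1^{-1}A=\chi\Phi_X$ and $\bar\partial_2^{-1}A=(\chi-1)\Phi_X$. By Stokes' theorem the two expressions become contour integrals, with coefficients $2\int_0^1\chi\,d\chi=1$ and $6\int_0^1\chi(\chi-1)\,d\chi=-1$. They therefore equal $2\pi i\,g$ and $2\pi i\,H$.

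## 4. The effect of regluing

Define
$$\beta(Y,Z)=\operatorname{Tr}_{\mathcal H}\big(\operatorname{ad}\Phi_Z\;\Pi\;\operatorname{ad}\Phi_Y\,(1-\Pi)\big). \tag{8}$$
The kernel formula below shows that $[\operatorname{ad}\Phi_Y,\Pi]$ has an analytic kernel, so this trace exists.

### 4.1 The Szegő connection

Use the trivialisation over $U_+$ and a coordinate $z$ on each disc. Read $1/(w-z)$ as zero when $z$ and $w$ lie in different discs. For $w$ inside $C_+$ and $v\in\mathfrak g$, set
$$s(\cdot,w)v=\Pi\big(v/(\cdot-w)\big).$$
Enlarging the discs shows that $s$ is holomorphic near $C_+\times C_+$. For $z$ inside $C_+$ we have
$$(\Pi a)(z)=\frac1{2\pi i}\oint_\gamma\Big(\frac1{w-z}+s(z,w)\Big)a(w)\,dw.$$
Indeed, this holds on $\mathcal A_+$ and on the sections $v/(\cdot-w)$, which together span a dense subspace.

Define $\theta(z)\in\mathfrak g$ by $\langle\theta(z),v\rangle=\operatorname{tr}_{\mathfrak g}\big(s(z,z)\operatorname{ad}v\big)$, and put
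$$\mathsf S=-\frac{dz}{\hat\omega}\,(\partial_z+\theta).$$
A change of trivialisation $k$ replaces $s(z,z)$ by $ks(z,z)k^{-1}+k\,\partial_zk^{-1}$. A change of coordinate alters $s(z,z)\,dz$ by a scalar form, which does not affect $\theta$. Thus $d+\theta\,dz$ is a connection, and $\mathsf S$ is well defined.

This way of obtaining a connection from a Szegő kernel follows Ben-Zvi–Biswas [BZB]. The next lemma is in the spirit of Tate's description of residues by traces [T].

**Lemma 2.** *We have $([\mathsf S,D^+_Y],\Phi_Z)=\beta(Y,Z)$ and $([\mathsf S,D^-_Y],\Phi_Z)=\beta(Z,Y)$.*

*Proof.* Let $D=\partial_Y+a$, with $a$ holomorphic near $\gamma$. The kernel of $[D,\Pi]$ is analytic. Its diagonal value is
$$\partial_Ys(z,z)+[\operatorname{ad}a,s(z,z)]-\operatorname{ad}\partial_za .$$
Hence
$$\operatorname{Tr}\big(\operatorname{ad}\Phi_Z\,[D,\Pi]\big)=\frac1{2\pi i}\oint_\gamma\langle\partial_Y\theta+[a,\theta]-\partial_za,\Phi_Z\rangle\,dz=([\mathsf S,D],\Phi_Z).$$

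Now $D_Y^+$ preserves $\operatorname{im}\Pi$, and $D_Y^-=D_Y^++\Phi_Y$ preserves $\ker\Pi$. It follows that
$$[D_Y^+,\Pi]=\Pi\operatorname{ad}\Phi_Y(1-\Pi),\qquad [D_Y^-,\Pi]=(1-\Pi)\operatorname{ad}\Phi_Y\,\Pi .$$
This gives the first claim. The second follows by cyclicity of the trace. ∎

### 4.2 The vector field $V$

Take any vector field lifting $\partial_t$, together with a $-$-lift and a $+$-lift of it. By (3), their difference is a first-order operator on $\gamma$ with leading part $-\hat\omega^{-1}$. So it differs from $\mathsf S$ by an element of $\mathcal H$.

Decompose this element by Lemma 1. Its $\mathcal T$-component can be absorbed into the vector field, and its $\mathcal A_\pm$-components into the lifts. We obtain a unique lift $V$ of $\partial_t$, with unique $\pm$-lifts $D_V^\pm$, such that
$$D^-_V-D^+_V=\mathsf S.$$

Choose local coordinates in which $V=\partial_t$, and take $Y,Z$ independent of $t$. The curvatures $F^\pm$ are now $\mathcal A_\pm$-valued 2-forms on the total space.

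**Proposition 3.** *We have*
$$(D_V^-\Phi_Y,\Phi_Z)=-\beta(Y,Z),\qquad (D_V^+\Phi_Y,\Phi_Z)=-\beta(Z,Y). \tag{9}$$
*In particular $\partial_tg=-(\beta+\beta^T)$. The 3-form $\mathbf H=H+dt\wedge(\beta-\beta^T)$ on the total space satisfies*
$$d\mathbf H=(F^-\wedge F^-)-(F^+\wedge F^+). \tag{10}$$

*Proof.* Expanding the commutators gives
$$F^-_{VY}-F^+_{VY}=D_V^-\Phi_Y+[\mathsf S,D_Y^+]=D_V^+\Phi_Y+[\mathsf S,D_Y^-].$$
Pair with $\Phi_Z$ and apply Lemma 2. This proves (9).

At each point of $\gamma\subset U_-$, the operators $D^-$ form an ordinary connection on the total space. So do the operators
$$\widetilde D_Y=D^+_Y,\qquad\widetilde D_V=D^-_V .$$
The difference $D^--\widetilde D$ is $\Phi$, extended by zero on $V$. The curvature of $\widetilde D$ is
$$\widetilde F_{YZ}=F^+_{YZ},\qquad \widetilde F_{VY}=F^+_{VY}+[\mathsf S,D_Y^+].$$
By (1) and Lemma 2,
$$\mathbf H=\frac1{2\pi i}\oint_\gamma\mathrm{cs}(\widetilde D,D^-)\,\hat\omega .$$
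Hence $d\mathbf H=(F^-\wedge F^-)-(\widetilde F\wedge\widetilde F)$.

The form $[\mathsf S,D_Y^+]\,\hat\omega$ is holomorphic on $C_+$, so $[\mathsf S,D^+_Y]\in\mathcal A_+^\perp$. Therefore $(\widetilde F\wedge\widetilde F)=(F^+\wedge F^+)$. ∎

## 5. The Ricci tensor, and the proof of Theorem A

**Proposition 4.** *We have*
$$\beta(Y,Z)=\rho_{YZ}+(F^+_{eY},F^+_{eZ})+(F^-_{eY},F^-_{eZ})+O(\epsilon^2).$$

*Proof.* **Step 1: the Gauss equation.** Put $\Sigma_{XY}=(1-\pi_0)D_X^+\Phi_Y$. It lies in $\mathcal A_+^\perp$. By (7),
$$R_{XYZW}=(F^+_{XY},[\Phi_Z,\Phi_W])+(\Sigma_{YZ},\Sigma_{XW})-(\Sigma_{XZ},\Sigma_{YW}). \tag{11}$$

**Step 2: the first term.** Apply $\Pi$ to (6) with the lower sign. This gives
$$F^+_{XY}=\Pi[\Phi_X,\Phi_Y]+\Pi F^-_{XY},$$
and $\Pi F^-_{XY}=O(\epsilon)$. By (6) with the upper sign,
$$(\Pi F^-_{XY},[\Phi_Z,\Phi_W])=(\Pi F^-_{XY},F^-_{ZW}-F^+_{ZW})=(F^-_{XY},F^-_{ZW})+O(\epsilon^2).$$
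The last equality uses $\operatorname{im}(1-\Pi)=\mathcal A_-^\perp$, and the fact (5) that the form on $\mathcal A_+$ is $O(\epsilon)$.

**Step 3: the other terms.** At $\epsilon=0$ we have $\Sigma_{XY}\in\mathcal A_+$, and so
$$\Sigma_{XY}=\Pi D_X^+\Phi_Y=-\Pi[\Phi_X,\Phi_Y]=-F^+_{XY}.$$
Thus $\Sigma+F^+=O(\epsilon)$. Since $\Sigma$ is orthogonal to $F^+$, we get
$$(\Sigma_{XY},\Sigma_{ZW})+(F^+_{XY},F^+_{ZW})=(\Sigma_{XY}+F^+_{XY},\Sigma_{ZW}+F^+_{ZW})=O(\epsilon^2).$$

Put $\Lambda=\operatorname{ad}\Phi_Z\,\Pi\operatorname{ad}\Phi_Y$. Substitute Steps 2 and 3 into (11), and contract $X=W=e$. Since $(\Pi[\Phi_e,\Phi_Y],[\Phi_Z,\Phi_e])=(\Lambda\Phi_e,\Phi_e)$, we obtain
$$\rho_{YZ}=\operatorname{Tr}(\Lambda\pi_0)-(F^-_{eY},F^-_{eZ})-(F^+_{eY},F^+_{eZ})+O(\epsilon^2).$$

**Step 4: comparison of traces.** We have $1-\Pi=\pi_0+\pi_--\Pi\pi_-$. Also $\Lambda\pi_-=0$, because $[\mathcal T,\mathcal A_-]\subset\ker\Pi$. Hence (8) gives
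$$\beta(Y,Z)=\operatorname{Tr}(\Lambda\pi_0)-\operatorname{Tr}\big((\pi_-\Lambda)(\Pi\pi_-)\big).$$
By (5), the operator $\Pi\pi_-$ has rank at most $n\dim\mathfrak g$. It vanishes at $\epsilon=0$. The operator $\pi_-\Lambda$ also vanishes there, since $\operatorname{im}\Lambda\subset\mathcal A_+^\perp=\ker\pi_-$. So the last trace is $O(\epsilon^2)$. ∎

**Proof of Theorem A.** Set $\epsilon=0$. By (5), the spaces $\mathcal A_\pm$ are isotropic. Proposition 4 gives $\beta=\rho$. Proposition 3 gives $\partial_tg=-(\rho+\rho^T)$ and $d\mathbf H=0$. The last equation says that $H$ is closed and $\partial_tH=d(\rho-\rho^T)$. ∎

## 6. An identity along the generalised Ricci flow

This section applies to any solution $(g,H)$ of the generalised Ricci flow with $V=\partial_t$. The idea of treating $\nabla^\pm$ as gauge fields comes from the string effective action; see Bergshoeff–de Roo [BdR] and Marqués–Núñez [MN]. We prove the statement needed for flows directly.

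Extend $\nabla^\pm$ to metric connections in the time direction by
$$g(\nabla_t^-Y,Z)=-\rho_{YZ},\qquad g(\nabla_t^+Y,Z)=-\rho_{ZY}, \tag{12}$$
for $Y,Z$ independent of $t$. Then $K=\nabla^--\nabla^+$ and $R^\pm$ are forms on space-time with values in skew endomorphisms. Write $A\cdot B=\operatorname{tr}(AB)$, and put
$$h(Y,Z)=K_Y\cdot K_Z,\qquad \kappa=\mathrm{cs}(\nabla^+,\nabla^-).$$
On spatial vectors $h=-H^2$. Let $\delta\rho$ be the first variation of $\rho$ when $(g,H)$ varies by the spatial part of $(h,\kappa)$.

Write $\equiv$ for equality modulo tensors of the form
$$(\nabla_Y^+\xi)(Z)+(\nabla^-_Z\xi')(Y),$$
where $\xi,\xi'$ are 1-forms. Adding such a tensor to $\beta$ changes the flow of $(g,H)$ by $-\mathcal L_{(\xi+\xi')^\sharp}(g,H)$, because $dH=0$. It can therefore be absorbed into $V$.

**Proposition 5.** *We have*
$$\delta\rho_{YZ}+\tfrac12(\partial_th-\iota_{\partial_t}\kappa)_{YZ}+R^+_{eY}\cdot R^+_{eZ}+R^-_{eY}\cdot R^-_{eZ}\ \equiv\ -4\rho^{(2)}_{YZ}.$$

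We first collect some Bianchi identities. For an endomorphism-valued 1-form $\phi$, put $\operatorname{div}^\pm\phi=(\nabla^\pm_e\phi)_e$. Conditions such as $\nabla^-Y=0$ refer to spatial derivatives at one point.

**Lemma 6.**

1. $g(R^-_{ab}X,Y)=R_{XYab}$.
2. $(\nabla_i^+H)_{jab}=R_{ijab}+R_{iabj}+R_{ibja}$, and $K_t=\operatorname{div}^+K$.
3. At a point where $\nabla^-Y=\nabla^+Z=0$,
$$R^+_{tY}=\operatorname{div}^+(R^+_{\bullet Y}),\qquad R^-_{tZ}=\operatorname{div}^-(R^-_{\bullet Z}).$$

*Proof.* Use coordinates, with Greek indices including $t$ and with $g_{t\mu}=0$. Let $\mathbf H=H+dt\wedge(\rho-\rho^T)$ and
$$\Gamma_{\lambda\mu\nu}=\tfrac12(\partial_\lambda g_{\mu\nu}+\partial_\mu g_{\lambda\nu}-\partial_\nu g_{\lambda\mu}+\mathbf H_{\lambda\mu\nu}).$$
Then $g(\nabla^+_\mu\partial_a,\partial_b)=\Gamma_{\mu ab}$ and $g(\nabla^-_\mu\partial_a,\partial_b)=\Gamma_{a\mu b}$. The equation $d\mathbf H=0$ gives
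$$\partial_\mu\Gamma_{\nu ab}-\partial_\nu\Gamma_{\mu ab}=\partial_a\Gamma_{\mu b\nu}-\partial_b\Gamma_{\mu a\nu}.$$
Therefore
$$g(R^+_{\mu\nu}\partial_a,\partial_b)=\big(\partial_a\Gamma_{\mu b\nu}-g^{mn}\Gamma_{\nu am}\Gamma_{\mu bn}\big)-(a\leftrightarrow b).$$
For spatial $\mu,\nu$ this is statement 1.

For $\mu=t$ we have $\Gamma_{tab}=-\rho_{ba}$. So at a point where $\nabla^-Y=0$,
$$g(R^+_{tY}a,b)=-a(\rho_{Yb})+b(\rho_{Ya})+\rho_{Y,[a,b]}.$$
Extend $a,b$ and the frame so that $\nabla^+a=\nabla^+b=\nabla^-e=0$ at this point. Then $[e,a]=[e,b]=0$ there. Evaluate the second Bianchi identity of $\nabla^-$ on $(e,a,b)$, and take its $(e,Y)$ matrix entry. By statement 1 it reads
$$e(R_{eYab})+a(\rho_{Yb})-b(\rho_{Ya})-\rho_{Y,[a,b]}=0.$$
This proves the first half of statement 3. The second half follows on replacing $H$ by $-H$, which transposes $\rho$.

For statement 2, start from
$$R_{ijab}=R^{\nabla}_{ijab}+\tfrac12(\nabla_iH_{jab}-\nabla_jH_{iab})+\tfrac14(H_{jac}H_{icb}-H_{iac}H_{jcb}).$$
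Sum cyclically over $j,a,b$ and use $dH=0$. The result is $\nabla_iH_{jab}-\frac12\sum_{\rm cyc}H_{ijc}H_{cab}$, which is $(\nabla_i^+H)_{jab}$. Contracting $i$ with $j$ gives $(\nabla^+_eH)_{eab}=\rho_{ab}-\rho_{ba}$. Since $g(K_ea,b)=-H_{eab}$, equation (12) now gives $K_t=\operatorname{div}^+K$. ∎

*Proof of Proposition 5.* Call the left side $\mathcal Q$.

**Step 1: $\mathcal Q$ as a divergence.** For commuting space-time vector fields,
$$R^-_{YZ}-R^+_{YZ}=\nabla_Y^+(K_Z)-\nabla_Z^+(K_Y)+[K_Y,K_Z]. \tag{13}$$
Hence, for spatial $Y,Z$, we may define
$$N_{YZ}=(\nabla^+_YK)_Z+R^+_{YZ}=(\nabla^-_ZK)_Y+R^-_{YZ}. \tag{14}$$
For $W$ spatial or equal to $\partial_t$, put
$$\Theta(Y,Z,W)=N_{YZ}\cdot K_W+R^+_{WY}\cdot K_Z-K_Y\cdot R^-_{WZ}.$$
For commuting $Y,Z,W$, the Leibniz rule, (13) and (1) give
$$\Theta(Y,Z,W)=\tfrac12\big(Yh_{ZW}+Zh_{YW}-Wh_{YZ}+\kappa_{YZW}\big)-h(\nabla_Y^+Z,W).$$

For spatial $W$, Koszul's formula identifies the right side with $g(\delta\nabla_Y^+Z,W)$. For $W=\partial_t$, taking $\xi=\xi'=\frac12h(\cdot,\partial_t)$ gives
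$$\Theta(Y,Z,\partial_t)\equiv-\tfrac12(\partial_th-\iota_{\partial_t}\kappa)_{YZ}.$$

From now on work at a point where $\nabla^-Y=\nabla^+Z=\nabla^+e=0$. At this point $[e,Y]=[Y,Z]=0$ and $[Z,e]=\nabla_Z^-e$. The variation of curvature gives
$$\delta\rho_{YZ}=e\,\Theta(Y,Z,e)-Y\,\Theta(e,Z,e)\equiv e\,\Theta(Y,Z,e).$$
Thus
$$\mathcal Q\equiv e\,\Theta(Y,Z,e)-\Theta(Y,Z,\partial_t)+\sum_\pm R^\pm_{eY}\cdot R^\pm_{eZ}.$$

**Step 2: expansion.** Differentiate the first two terms of $\Theta(Y,Z,e)$ using $\nabla^+$, and the third using $\nabla^-$. By Lemma 6, the three resulting divergences add up to $\Theta(Y,Z,\partial_t)$. By (14),
$$\nabla_e^+(K_Z)=N_{eZ}-R^+_{eZ},\qquad \nabla_e^-(K_Y)=N_{Ye}+R^-_{eY}.$$
The terms $R^\pm\cdot R^\pm$ therefore cancel, and
$$\mathcal Q\equiv\nabla_e^+(N_{YZ})\cdot K_e+R^+_{eY}\cdot N_{eZ}-N_{Ye}\cdot R^-_{eZ}. \tag{15}$$

**Step 3: removing the last derivative.** The Ricci identity and the second Bianchi identity for $\nabla^+$ read
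$$\begin{aligned}
\nabla_e^+\big((\nabla^+_YK)_Z\big)-\nabla_Y^+\big((\nabla^+_eK)_Z\big)&=[R^+_{eY},K_Z]-K_{R^+_{eY}Z},\\
\nabla_e^+(R^+_{YZ})-\nabla_Y^+(R^+_{eZ})&=-\nabla_Z^+(R^+_{eY})+R^+_{[Z,e],Y}.
\end{aligned}$$
Adding them gives
$$\nabla_e^+(N_{YZ})=(\nabla_Y^+N)_{eZ}-(\nabla_Z^-R^+)_{eY}-K_{R^+_{eY}Z}.$$
Pair this with $K_e$. By (14) and the definition of $\equiv$,
$$\begin{aligned}
(\nabla_Y^+N)_{eZ}\cdot K_e&\equiv-N_{eZ}\cdot(N_{Ye}+R^+_{eY}),\\
-(\nabla_Z^-R^+)_{eY}\cdot K_e&\equiv R^+_{eY}\cdot(N_{eZ}-R^-_{eZ}).
\end{aligned}$$
So (15) becomes
$$\mathcal Q\equiv-N_{Ye}\cdot N_{eZ}-R^+_{eY}\cdot R^-_{eZ}+R^+_{eY}\cdot N_{eZ}-N_{Ye}\cdot R^-_{eZ}+R_{eYZf}H^2_{ef}. \tag{16}$$

**Step 4: algebra.** Put $A_{eab}=R_{Yeab}$ and $B_{eab}=R_{abeZ}$. These are the matrix entries of $R^+_{Ye}$ and $R^-_{eZ}$. Define $(\sigma A)_{eab}=A_{abe}+A_{bea}$. The operator $\sigma$ is symmetric for the pairing $A:B=A_{eab}B_{eab}$, and $\sigma^2=2+\sigma$.

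By (14) and Lemma 6(2), the entries of $N_{ij}$ are $-R_{iabj}-R_{ibja}$. Hence $N_{Ye}$ has entries $-\sigma A$, and $N_{eZ}$ has entries $-\sigma B$.

The trace pairing of skew matrices is minus the entrywise pairing. So the first four terms of (16) sum to
$$A:(\sigma^2-1-2\sigma)B=A:(1-\sigma)B=R_{Yeab}R_{abeZ}-2R_{Yeab}R_{eabZ}.$$
Together with the last term of (16), this is $-4\rho^{(2)}_{YZ}$. ∎

## 7. Proof of Theorem B

Write $\hat g,\hat H,\hat{\mathbf H},\hat\beta$ for the $\epsilon$-dependent objects of §§3–5. Let $h$, $\kappa$ and $R^\pm$ belong to the solution at $\epsilon=0$ given by Theorem A. Equalities involving $\epsilon$ are understood modulo $\epsilon^2$.

**Step 1: the corrected geometry.** On a fixed curve, replace a classical form $\omega$ by $\omega+\epsilon\eta$. This changes $D^\pm$ by $\epsilon a^\pm$, where $a^\pm$ is an $\mathcal A_\pm$-valued 1-form.

The resulting change of $\Phi$ is orthogonal to $\mathcal T$. The first variation of $\mathrm{cs}(D^+,D^-)$ is
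$$2\langle a^-\wedge F^-\rangle-2\langle a^+\wedge F^+\rangle+d\langle(a^++a^-)\wedge\Phi\rangle .$$
Each term integrates to zero against $\omega$ on $\gamma$, because $\mathcal A_\pm$ is isotropic and orthogonal to $\mathcal T$. Since $\hat H=\frac1{2\pi i}\oint_\gamma\mathrm{cs}(D^+,D^-)\hat\omega$, we obtain
$$\hat g=g+\epsilon\operatorname{Res}_{P_+}\langle\Phi,\Phi\rangle\eta,\qquad \hat H=H+\epsilon\operatorname{Res}_{P_+}\mathrm{cs}(D^+,D^-)\eta .$$

Apply this on $C_{t,\epsilon}$, where $\hat\omega=\omega_{t,\epsilon}+\epsilon\eta'$. On $\gamma$, the form $\eta'$ differs by $O(\epsilon)$ from the normalised form belonging to $P_\pm(t,\epsilon)$. Hence the corrected geometry (4) of the datum $(C_{t,\epsilon},\omega_{t,\epsilon})$ is, fibrewise,
$$g^q=\hat g-\epsilon h,\qquad H^q=\hat H-\epsilon\kappa. \tag{17}$$

**Step 2: closedness.** Let $\epsilon=0$. By (7), (9) and (12), the connection $\nabla^\pm$ equals $\pi_0D^\pm$ in all directions, including time. It is therefore the connection induced by $D^\pm$ on
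$$\mathcal T\cong\mathcal A_\pm^\perp/\mathcal A_\pm=\operatorname{ad}E(P_\pm)|_{P_\pm}.$$
So $R^\pm$ is the action of $\operatorname{ad}F^\pm$ on this space. Filtering by pole order shows that, for any two components of the curvature,
$$R^\pm_{\mu\nu}\cdot R^\pm_{\mu'\nu'}=\sum_{x\in P_\pm}m_x\langle F^\pm_{\mu\nu}(x),F^\pm_{\mu'\nu'}(x)\rangle .$$

Now restore $\epsilon$. Comparing with (5) gives
$$(F^\pm_{\mu\nu},F^\pm_{\mu'\nu'})=\epsilon\,R^\pm_{\mu\nu}\cdot R^\pm_{\mu'\nu'}. \tag{18}$$
By (10), the space-time form $\mathbf H^q=\hat{\mathbf H}-\epsilon\kappa$ is closed. For a fixed datum, (4) is linear in $\epsilon$, so $H^q$ is exactly closed.

**Step 3: the flow.** Since $\mathbf H^q$ is closed, $(g^q,H^q)$ flows along $V$ by
$$\beta^q=-\tfrac12\big(\partial_tg^q-\iota_{\partial_t}\mathbf H^q\big)=\hat\beta+\tfrac\epsilon2\big(\partial_th-\iota_{\partial_t}\kappa\big).$$
The second equality uses Proposition 3. By Proposition 4, (17) and (18),
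$$\hat\beta_{YZ}=\rho(g^q,H^q)_{YZ}+\epsilon\Big(\delta\rho_{YZ}+\sum_\pm R^\pm_{eY}\cdot R^\pm_{eZ}\Big).$$
Proposition 5 now gives
$$\beta^q\equiv\rho(g^q,H^q)-4\epsilon\rho^{(2)}=\rho(g^q,H^q)+\alpha'\rho^{(2)}(g^q,H^q).$$
The terms suppressed by $\equiv$ are of order $\epsilon$ and come from globally defined 1-forms. Absorbing them into $V$ proves the flow equation.

**Step 4: the periods.** Suppose the zeros are simple. On each of $U_\pm$ we have $\omega_{t,\epsilon}=\omega+O(\epsilon)$. So the zeros of $\omega_{t,\epsilon}$, and their coordinates $\zeta$, differ by $O(\epsilon)$ from the inherited ones, which do not depend on $t$.

The integral of a form is stationary with respect to an endpoint at one of its zeros. Hence $\varpi(c)$ equals, modulo $\epsilon^2$, the regularised integral of $\hat\omega$ with the inherited endpoints and coordinates. Its derivative is then given by (3). ∎

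## 8. A check, and remarks

**The principal chiral model with Wess–Zumino term.** Take $\omega=(z-p)(z-q)z^{-2}dz$ on $\mathbb P^1$, with framings at $0$ and $\infty$. Then $\mathcal M=G$. Put
$$r=p-q,\qquad k=p+q,\qquad x=\frac p{z-p},\qquad y=\frac q{z-q}.$$
We have $\Phi_X=(x-y)X$ and
$$(x-y)^2=(y^2+y)-\tfrac kr(x-y)+(x^2+x).$$
This is the decomposition of Lemma 1. It gives $g=r\langle\,,\rangle$ and $H=k\langle[\,,],\,\rangle$.

With $\eta=d\log\frac{z-p}{z-q}$, formula (4) yields
$$g^q=\Big(r-\frac\epsilon2\Big(1-\frac{k^2}{r^2}\Big)\Big)\langle\,,\rangle,\qquad H^q=H.$$
The closed period fixes $k$. Up to a constant, the corrected period from $q$ to $p$ is
$$\varpi=2r-k\log\frac{k+r}{k-r}+\frac{\alpha'}4\log\frac{r^3}{r^2-k^2}.$$
The equation $\dot\varpi=1$ becomes
$$\dot r=\frac12\Big(1-\frac{k^2}{r^2}\Big)\Big[1-\frac{\alpha'}{8r}\Big(1-\frac{3k^2}{r^2}\Big)\Big]+O(\alpha'^2).$$
The correction to $g$ is just a translation of $t$. After rescaling the couplings and the time, this is the known two-loop equation [LT, (1.5)].

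**Closed periods run in positive genus.** Let $v_j$ be the normalised holomorphic differentials. By the reciprocity law, $\oint_{B_j}\eta=2\pi i\int_{P_-}^{P_+}v_j$. With our normalisation of $\eta$, the conserved quantities at two loops are therefore
$$\oint_{A_j}\omega\qquad\text{and}\qquad\oint_{B_j}\omega-\frac{\pi i\alpha'}2\int_{P_-}^{P_+}v_j .$$
The running of the classical $B$-periods is governed by the Abel–Jacobi image of $P_+-P_-$.

**Scope.** We do not treat three or more loops. Nor do we treat equivariant spectral data with orbifold points, such as those giving symmetric-space models.
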